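\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Monotonicity of Quark Mixing at All Orders\\ of Perturbation Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}

The question of whether the weak interactions can generate quark mixing is
considered for $N$ families with arbitrary masses and an arbitrary mixing
matrix. A set of $N-1$ mass-weighted mixing angles is introduced. At one loop
each of them decreases toward low energies, and the optimal bound on its rate
is found. An explicit function of these angles is proved to be strictly
monotonic at every loop order. The proof needs one weak-coupling condition,
whose constants do not depend on the mass ratios, the mixing, $N$ or the order.
This condition is verified for the two-loop standard model. Thus the weak
interactions reduce the mixing and cannot build it up from a small seed. It
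also follows that weakly coupled fixed points have no mixing, and that an
interacting ultraviolet fixed point can be reached from the measured parameters
only if $V_{tb}\to0$.

\section{INTRODUCTION}

The known quarks form three weak doublets,
$$
\binom{t}{b};\qquad \binom{c}{s};\qquad \binom{u}{d},
\eqno(1)
$$
which we number from the heaviest to the lightest. The charged current connects
them through the Cabibbo--Kobayashi--Maskawa (CKM) matrix $V$ [1].

In work [2], Beshtoev studied schemes in which the mass matrix is diagonal at
first and acquires nondiagonal terms from the weak interactions. For two
families the mixing angle is then given by
$$
\sin^2 2\theta=\frac{4m_{ds}^2}{(m_d-m_s)^2+4m_{ds}^2}.
\eqno(2)
$$
He estimated $m_{ds}$ from the exchange of a massive boson and concluded that
the weak interactions cannot supply the observed angles.

This estimate is of lowest order and treats one pair of quarks. It does not
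exclude that a small initial mixing is amplified by large logarithms, by a third
family, or by a near degeneracy of masses in the denominator of (2). To settle
this one needs global control of the renormalization group flow.

The running of $V$ has been studied since works [3]. For hierarchical masses and
small third-family mixing, approximate solutions show that $|V_{cb}|$ and
$|V_{ub}|$ grow with energy [4]. A decrease of large mixing toward low energies
was seen numerically in [5]. In work [6], the six permutation matrices were
found to be one-loop fixed points of $V$. Dolan [7] analysed their linear
stability at one loop and proved that they remain fixed at all orders. Their
geometry is described in [8]. These all-order results concern trajectories on
which the mixing is exactly zero. We know of no result that fixes the direction
of the flow on a general trajectory.

Here we obtain such a result. Its starting point is the observation of Harrison,
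Krishnan and Scott [9] that at one loop the eigenvalues of the product of the up
and down squared mass matrices evolve by a common factor. Flows that change two
factors while keeping their product fixed are also known in mathematics as
balancing flows [10]. We measure the mixing by the defect in Horn's inequalities
[11] for this product. Beyond one loop the property found in [9] is lost, and
the main work is to bound every higher-order term by the one-loop term,
uniformly in the masses and angles.

\section{QUARK MIXING ANGLES AND THEIR EVOLUTION WITH ENERGY}

Let $Y_u,Y_d$ be the $N\times N$ Yukawa matrices, and put
$A=Y_uY_u^\dagger$, $B=Y_dY_d^\dagger$. The eigenvalues
$u_1\ge\dots\ge u_N$ of $A$ and $d_1\ge\dots\ge d_N$ of $B$ are proportional to
the squared quark masses. If $p_i$ and $q_i$ are the corresponding orthonormal
eigenvectors, then $V_{ij}=p_i^\dagger q_j$. Put $h=\max(u_1,d_1)$.

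A dot denotes the derivative with respect to $t=\ln\mu/16\pi^2$, where $\mu$ is
the scale. An open quark line carries only products of $A$ and $B$, and closed
lines give traces (see [7]). So at any loop order of minimal subtraction
$\dot Y_u=\Phi_uY_u$ and $\dot Y_d=\Phi_dY_d$, with
$$
\begin{aligned}
\Phi_u&=\alpha_u+\gamma(A-B)+\sum_w\xi_w\,w,\\
\Phi_d&=\alpha_d-\gamma(A-B)+\sum_w\eta_w\,w.
\end{aligned}
\eqno(3)
$$
The sums are finite and run over words $w$, i.\,e. ordered products of
$|w|\ge1$ factors $A$ or $B$. At one loop $\gamma=3/2$ and $\xi_w=\eta_w=0$.

We allow the coefficients to be arbitrary continuous functions of $t$, with
$\gamma>0$ and the others complex. In particular, $\alpha_u$ and $\alpha_d$ may
contain flavour-blind contributions of any size, such as the gravitational ones
in [6]. The higher orders are measured by
$$
\varepsilon=2\sum_w|w|^2\,h^{|w|-1}\bigl(|\xi_w|+|\eta_w|\bigr).
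\eqno(4)
$$
At each loop order, $\varepsilon\to0$ and $\gamma\to3/2$ when the couplings tend
to zero, uniformly in the mass ratios and in $V$.

Until Sec.~2.3 we take $Y_u,Y_d$ nonsingular, a property which the evolution
preserves. Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of
$Y_d^\dagger Y_u$. They are also those of the matrix with entries
$\sqrt{u_i}\,V_{ij}\sqrt{d_j}$. Define the mass-weighted angles
$\Theta_k\in[0,\pi/2)$ by
$$
c_k=\cos^2\Theta_k=\prod_{i\le k}\frac{\sigma_i^2}{u_id_i},
\qquad x_k=\sin^2\Theta_k .
\eqno(5)
$$
Horn's inequalities [11] state that $c_k\le1$. Also $c_0=c_N=1$. For a fixed
number $0<\rho\le1/8$ we define the total mixing
$$
{\cal M}=\sum_{k=1}^{N-1}\rho^{k-1}(1-Z_k),
\qquad Z_k=\prod_{i\le k}c_{i-1}c_i .
\eqno(6)
$$

These functions are locally Lipschitz in $t$, also where masses cross. Relations
for their derivatives are understood for almost all $t$ and may be integrated.
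We shall prove the following three statements.

{\it If $\varepsilon=0$, then for every $k$}
$$
\frac{d}{dt}\tan^2\Theta_k\ge2\gamma\,(u_k+d_k)\tan^2\Theta_k .
\eqno(7)
$$

{\it If $\varepsilon<\gamma$, then}
$$
\frac{d}{dt}\tan^2\Theta_1\ge2(\gamma-\varepsilon)(u_1+d_1)\tan^2\Theta_1 .
\eqno(8)
$$

{\it If $(1+7\rho)\varepsilon<\gamma$, then}
$$
\dot{\cal M}\ge2\bigl[\gamma-(1+7\rho)\varepsilon\bigr]
\sum_{k=1}^{N-1}\rho^{k-1}Z_k\,(u_k+d_k)\sin^2\Theta_k ,
\eqno(9)
$$
{\it so that ${\cal M}$ strictly decreases toward low energies unless it is
zero.}

Inequality (9) is the main result. Since $\rho$ can be taken small, it applies
whenever $\varepsilon/\gamma$ stays below some number less than one.

\subsection{Properties of the Mass-Weighted Angles}

We use three standard facts [12].

(i) If $H\ge0$ and the $N\times k$ matrix $E$ has orthonormal columns, then the
$i$th largest eigenvalue of $E^\dagger HE$ does not exceed that of $H$.

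(ii) For $N\times k$ matrices,
$|\det X^\dagger X'|^2\le\det(X^\dagger X)\det(X'^\dagger X')$.

(iii) The modulus of a $k\times k$ minor of a matrix, in any orthonormal bases,
does not exceed the product of its $k$ largest singular values.

\subsubsection{Relation to the CKM Matrix}

For $1\le k<N$, let $\cos\theta_k$ be the modulus of the minor of $V$ on the
first $k$ families. For $N=3$ we have $\cos\theta_1=|V_{tb}|$ and
$\cos\theta_2=|V_{ud}|$. With $r=u_{k+1}/u_k$ and $s=d_{k+1}/d_k$,
$$
(1-r)(1-s)\sin^2\theta_k\le\sin^2\Theta_k\le\sin^2\theta_k .
\eqno(10)
$$
Thus $\Theta_k$ reduces to an ordinary mixing angle for hierarchical masses.

The upper bound is (iii). For the lower bound, note that $c_k$ is the largest
eigenvalue of the product of the normalized exterior powers
$\wedge^kA/(u_1\cdots u_k)$ and $\wedge^kB/(d_1\cdots d_k)$. This eigenvalue is
monotonic in each positive factor. The factors are bounded above by
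$r+(1-r)pp^\dagger$ and $s+(1-s)qq^\dagger$, where
$p=p_1\wedge\dots\wedge p_k$, $q=q_1\wedge\dots\wedge q_k$ and
$|p^\dagger q|=\cos\theta_k$.

On a plane containing $p$ and $q$, the product of these bounds has eigenvalues
$0\le\lambda_-\le\lambda_+\le1$. Their product is $rs$ and their sum is
$r+s+(1-r)(1-s)\cos^2\theta_k$. The remaining eigenvalues equal
$rs\le\lambda_+$. Hence
$x_k\ge1-\lambda_+\ge(1-\lambda_+)(1-\lambda_-)=(1-r)(1-s)\sin^2\theta_k$.

Next let $P_k$ and $Q_k$ be the orthogonal projectors on $p_1,\dots,p_k$ and on
$q_1,\dots,q_k$. Put
$$
\delta_k^u={\rm Tr}\,A(P_k-Q_k),\qquad
\delta_k^d={\rm Tr}\,B(Q_k-P_k),\qquad
D_k=\delta_k^u+\delta_k^d .
\eqno(11)
$$
Then
$$
\delta_k^u\ge u_kx_k,\qquad \delta_k^d\ge d_kx_k .
\eqno(12)
$$
Indeed, let $u_i'\le u_i$ be the eigenvalues of $A$ compressed to the span of
$q_1,\dots,q_k$. The matrix $B^{1/2}AB^{1/2}$ has eigenvalues $\sigma_i^2$, and
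its compression to the same span has determinant $\prod_{i\le k}d_iu_i'$.
By (i),
$$
c_k\ge\prod_{i\le k}\frac{u_i'}{u_i}
\ge1-\sum_{i\le k}\frac{u_i-u_i'}{u_i}\ge1-\frac{\delta_k^u}{u_k}.
$$
The second inequality in (12) follows by exchanging $A$ and $B$. We shall also
write
$$
F_i=\sum_{l\le i}D_l,\qquad G_i=\sum_{j<i}F_j=\sum_{l<i}(i-l)D_l .
$$

\subsubsection{A Biorthogonal Basis of Quark States}

Choose orthonormal bases $v_i,v_i'$ with $Y_d^\dagger Y_uv_i=\sigma_iv_i'$, and
put $a_i=Y_uv_i$, $b_i=Y_dv_i'$. Then
$$
\begin{gathered}
b_i^\dagger a_j=\sigma_i\delta_{ij},\qquad
A=\sum_ia_ia_i^\dagger,\qquad B=\sum_ib_ib_i^\dagger,\\
Ab_i=\sigma_ia_i,\qquad Ba_i=\sigma_ib_i .
\end{gathered}
\eqno(13)
$$
Let $\hat a_i,\hat b_i$ be the corresponding unit vectors, and put
$\cos\varphi_i=\hat b_i^\dagger\hat a_i=\sigma_i/(|a_i||b_i|)$. We claim that
$$
u_ic_i\le|a_i|^2\cos^2\varphi_i\le|a_i|^2\le\hat a_i^\dagger A\hat a_i
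\le u_i+\sum_{j<i}u_jx_j ,
\eqno(14)
$$
that the same chain holds with $u,a,A$ replaced by $d,b,B$, and that
$$
\cos^2\varphi_i\ge c_{i-1}c_i .
\eqno(15)
$$

By (i), the Gram determinant of $a_1,\dots,a_k$ is at most $u_1\cdots u_k$, and
that of $b_1,\dots,b_k$ is at most $d_1\cdots d_k$. Apply (ii) to
$X=(a_1,\dots,a_{i-1},\hat b_i)$ and $X'=(b_1,\dots,b_i)$. The matrix
$X^\dagger X'$ is triangular, and $\hat b_i$ is orthogonal to the other columns
of $X$. We get
$$
\sigma_1^2\cdots\sigma_{i-1}^2\,|b_i|^2\le u_1\cdots u_{i-1}\,d_1\cdots d_i ,
$$
i.\,e. $|b_i|^2\le d_i/c_{i-1}$. In the same way $|a_i|^2\le u_i/c_{i-1}$. Since
$\sigma_i^2=u_id_ic_i/c_{i-1}$, this proves (15) and the first inequality in
(14). The second is evident, and the third follows from
$A\ge a_ia_i^\dagger$.

For the last inequality, orthonormalize $b_1,\dots,b_{i-1}$ in this order to get
$e_1,\dots,e_{i-1}$. The length of $b_j$ after subtraction of its projection on
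the earlier vectors is at most $|b_j|$, and those vectors are orthogonal to
$a_j$. Therefore
$$
e_j^\dagger Ae_j\ge|a_j^\dagger e_j|^2\ge\sigma_j^2/|b_j|^2\ge u_jc_j .
$$
The vectors $e_1,\dots,e_{i-1},\hat a_i$ are orthonormal, so (i) gives
$\hat a_i^\dagger A\hat a_i+\sum_{j<i}u_jc_j\le\sum_{j\le i}u_j$. This completes
the proof of (14).

By (12), the two ends of (14) differ by at most $F_i$, and $u_i$ lies between
them. Consequently
$$
\begin{gathered}
\bigl||a_i|^2-u_i\bigr|\le F_i,\qquad |a_i|^2\sin^2\varphi_i\le F_i,\\
\bigl|(A-|a_i|^2)z\bigr|^2\le hF_i\quad\text{for }z=\hat a_i,\ \hat b_i ,
\end{gathered}
\eqno(16)
$$
and likewise with $|a_i|,u_i,A$ replaced by $|b_i|,d_i,B$. To check the last
bound for $z=\hat a_i$, put $A'=A-a_ia_i^\dagger$. Since $0\le A'\le h$, the
left side is
$|A'\hat a_i|^2\le h(\hat a_i^\dagger A\hat a_i-|a_i|^2)$. For $z=\hat b_i$ the
left side equals $|a_i|^4\sin^2\varphi_i$ by (13). No mass difference occurs in
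a denominator in these bounds.

\subsection{Evolution of the Angles}

\subsubsection{The One-Loop Case}

Put $L_k=-\ln c_k$ and $\omega_i(X)=b_i^\dagger Xa_i/\sigma_i$, so that
$\omega_i(1)=1$. Consider a value of $t$ at which the products
$u_1\cdots u_k$, $d_1\cdots d_k$ and $\sigma_1\cdots\sigma_k$ are
differentiable, and freeze the bases $p_i,q_i,v_i,v_i'$ at this value.

By (iii), each product is bounded below at nearby $t$ by the modulus of the
leading minor of $A$, $B$ or $Y_d^\dagger Y_u$ in the frozen bases. Equality
holds at the chosen point, so the derivatives agree there. Differentiating the
minors gives
$$
\dot L_k=2\,{\rm Re}\sum_{i\le k}\Bigl[p_i^\dagger\Phi_up_i
+q_i^\dagger\Phi_d^\dagger q_i-\omega_i(\Phi_u+\Phi_d^\dagger)\Bigr].
$$
The terms $\alpha_u,\alpha_d$ drop out, and the terms with $\gamma$ cancel in
$\Phi_u+\Phi_d^\dagger$. Hence
$$
\begin{aligned}
\dot L_k=2\gamma D_k+2\,{\rm Re}\sum_{i\le k}\sum_w\Bigl\{
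&\xi_w\bigl[p_i^\dagger wp_i-\omega_i(w)\bigr]\\
&+\bar\eta_w\bigl[q_i^\dagger w^\dagger q_i-\omega_i(w^\dagger)\bigr]\Bigr\}.
\end{aligned}
\eqno(17)
$$

For $\varepsilon=0$ we have $\dot L_k=2\gamma D_k$. Since
$d\tan^2\Theta_k/dt=\dot L_k/c_k$, inequality (7) follows from (12).

The rate in (7) is optimal. If only families $k$ and $k+1$ mix, by an angle
$\theta$, then $D_k=(u_k-u_{k+1}+d_k-d_{k+1})\sin^2\theta$. By (10), the ratio
of the two sides of (7) tends to one as $r,s\to0$.

\subsubsection{The Case of an Arbitrary Number of Loops}

We now show that every word $w$ of length $n$ satisfies
$$
\bigl|p_i^\dagger wp_i-\omega_i(w)\bigr|
\le2n^2h^{n-1}\Bigl[F_i+\frac{G_i}{10\,c_{i-1}c_i}\Bigr],
\eqno(18)
$$
and the same with $q_i$ in place of $p_i$.

Write $w=X_1\cdots X_n$ and $X_j=\nu_j+\Delta_j$, with numbers
$0\le\nu_j\le h$. Collecting terms according to their first and last factor
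$\Delta$, we have the identity
$$
\begin{aligned}
w={}&\prod_m\nu_m+\sum_j\Bigl(\prod_{m\ne j}\nu_m\Bigr)\Delta_j\\
&+\sum_{j<l}\Bigl(\prod_{m\notin[j,l]}\nu_m\Bigr)
\Delta_jX_{j+1}\cdots X_{l-1}\Delta_l .
\end{aligned}
\eqno(19)
$$
Let $w(x,y)$ be the number obtained from $w$ by the substitution $A\to x$,
$B\to y$. We pass from $p_i^\dagger wp_i$ to $\omega_i(w)$ in three steps.

{\it First step.} Let $H_\pm\ge0$ denote the positive and negative parts of a
Hermitian matrix $H$. For $k=i-1$ and for $k=i$, definition (11) can be written
as
$$
\delta_k^d={\rm Tr}\,(B-d_i)_+(1-P_k)+{\rm Tr}\,(B-d_i)_-P_k .
$$
These two equalities give $p_i^\dagger(B-d_i)_+p_i\le\delta_{i-1}^d$ and
$p_i^\dagger(B-d_i)_-p_i\le\delta_i^d$. Hence
$|p_i^\dagger(B-d_i)p_i|\le F_i$ and $|(B-d_i)p_i|^2\le hF_i$, while
$(A-u_i)p_i=0$. Identity (19), with $\nu_j=u_i$ or $d_i$, now yields
$$
\bigl|p_i^\dagger wp_i-w(u_i,d_i)\bigr|\le\tfrac12n(n+1)h^{n-1}F_i .
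\eqno(20)
$$
By symmetry this also holds for $q_i$.

{\it Second step.} By the first bound in (16),
$$
\bigl|w(u_i,d_i)-w(|a_i|^2,|b_i|^2)\bigr|\le nh^{n-1}F_i .
\eqno(21)
$$

{\it Third step.} By (13), $\omega_i(A)=|a_i|^2$ and $\omega_i(B)=|b_i|^2$. So
for $n=1$ the bounds (20) and (21) already give (18). For $n\ge2$ we prove that
$$
\bigl|\omega_i(w)-w(|a_i|^2,|b_i|^2)\bigr|
\le h^{n-1}\Bigl[\tfrac32n(n-1)F_i+\frac{3G_i}{4\cos^2\varphi_i}\Bigr].
\eqno(22)
$$

Suppose first that $\cos\varphi_i\ge1/3$. Use (19) with $\nu_j=|a_i|^2$ or
$|b_i|^2$. The linear terms vanish under $\omega_i$. By (16), each of the
$n(n-1)/2$ remaining terms is at most $h^{n-1}F_i/\cos\varphi_i$. This gives
(22).

Suppose now that $\cos\varphi_i<1/3$, and put $R=9F_i/8$. In (14) the second
member is then at most $1/9$ of the fourth, and they differ by at most $F_i$.
Therefore $\hat a_i^\dagger A\hat a_i\le R$, and similarly
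$\hat b_i^\dagger B\hat b_i\le R$. It follows that $|a_i|^2$, $|b_i|^2$ and
$\hat a_i^\dagger B\hat a_i=|b_i|^2\cos^2\varphi_i$ are also at most $R$. In
particular, $w(|a_i|^2,|b_i|^2)\le h^{n-1}R$.

If $w=Aw'$, then $\omega_i(w)=a_i^\dagger w'a_i$. If $w=B^n$, then
$\omega_i(w)=b_i^\dagger B^{n-1}b_i$. In both cases
$|\omega_i(w)|\le h^{n-1}R$. Any other word has the form $B^mAw'$ with
$1\le m\le n-1$, where $w'$ may be empty. Since
$BA=\sum_j\sigma_jb_ja_j^\dagger$,
$$
\omega_i(w)=\sum_j\frac{\sigma_j}{\sigma_i}\,
(b_i^\dagger B^{m-1}b_j)(a_j^\dagger w'a_i).
\eqno(23)
$$
For $j\ge i$ we have $\sigma_j\le\sigma_i$. By the Cauchy--Schwarz inequality
these terms together contribute at most
$|B^{m-1/2}b_i|\,|A^{1/2}w'a_i|\le h^{n-1}R$.

For $j<i$ the vector $\hat b_i$ is orthogonal to $a_j$, so
$|\hat b_i^\dagger b_j|\le|b_j|\sin\varphi_j\le\sqrt{F_j}$ by (16). The last
bound in (16) also gives
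$\bigl|(B^{m-1}-|b_j|^{2m-2})b_j\bigr|\le(m-1)h^{m-1}\sqrt{F_j}$. Hence
$$
|\hat b_i^\dagger B^{m-1}b_j|\le mh^{m-1}\sqrt{F_j}.
$$
Moreover, $|A^{1/2}w'\hat a_i|\le h^{n-m-1}\sqrt R$. For empty $w'$ this is
$\hat a_i^\dagger A\hat a_i\le R$. Otherwise it follows from
$|X\hat a_i|^2\le h\,\hat a_i^\dagger X\hat a_i\le hR$ for the last letter $X$
of $w'$. Using $\sigma_j\le h$ and Cauchy--Schwarz, we find that the terms of
(23) with $j<i$ contribute at most $mh^{n-1}\sqrt{RG_i}/\cos\varphi_i$.

So the left side of (22), divided by $h^{n-1}$, does not exceed
$$
\frac94F_i+\frac{n-1}{\cos\varphi_i}\sqrt{\frac98F_iG_i}
\le\Bigl[\frac94+\frac38(n-1)^2\Bigr]F_i+\frac{3G_i}{4\cos^2\varphi_i}.
$$
For $n\ge2$ the bracket is at most $\frac32n(n-1)$, and (22) is proved.

In the sum of (20)--(22) the coefficient of $h^{n-1}F_i$ is exactly $2n^2$.
Together with (15), and $3/4\le2n^2/10$ for $n\ge2$, this proves (18).

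Now insert (18) in (17), noting that $w^\dagger$ is a word of the same length as
$w$. For $l<i\le k$ we have $1/(c_{i-1}c_i)\le Z_l/Z_k$. With $m=k-l$, the
coefficient of $D_l$ in the sum over $i\le k$ of the brackets in (18) is
therefore at most
$$
\Bigl[m+1+\frac{m(m+1)}{20}\Bigr]\frac{Z_l}{Z_k}\le3^m\frac{Z_l}{Z_k}.
$$
We arrive at the estimate
$$
\bigl|\dot L_k-2\gamma D_k\bigr|
\le2\varepsilon\sum_{l\le k}3^{k-l}\,\frac{Z_l}{Z_k}\,D_l .
\eqno(24)
$$
For $k=1$ it gives $\dot L_1\ge2(\gamma-\varepsilon)D_1$, and (8) follows from
(12).

For $k>1$ the error in (24) involves the heavier families. The weights in (6)
are chosen to absorb it. Put $T_k=\rho^{k-1}Z_k$. Then
$$
\dot{\cal M}=\sum_{k=1}^{N-1}W_k\dot L_k,\qquad
W_k=T_k+2\sum_{j=k+1}^{N-1}T_j .
$$
Since $Z_k$ does not increase with $k$, we have
$T_k\le W_k\le T_k(1+\rho)/(1-\rho)$. For $\rho\le1/8$ this gives
$$
\sum_{k>l}W_k\,3^{k-l}\frac{Z_l}{Z_k}
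\le\frac{1+\rho}{1-\rho}\,\frac{3\rho}{1-3\rho}\,T_l\le7\rho W_l .
$$
By (24), $\dot{\cal M}\ge2[\gamma-(1+7\rho)\varepsilon]\sum_lW_lD_l$. With
$W_l\ge T_l$ and (12), this proves (9).

The condition $\varepsilon<\gamma$ cannot be relaxed by more than a factor of
two. Take $N=2$ with mixing angle $\theta$, and let $\eta_A>0$ be the only
nonzero coefficient in the sums of (3). Then $\varepsilon=2\eta_A$. In the limit
$u_2,d_2\to0$, Eq.~(17) gives
$\dot L_1=2[\gamma(u_1+d_1)-\eta_Au_1]\sin^2\theta$. If $\varepsilon>2\gamma$,
this is negative for small $d_1/u_1$.

\bigskip
{\bf Analysis of the Observed Mixing}
\medskip

Let the condition of (9) hold between $t$ and a higher scale $t_0$. From (9),
(10) and $x_k\le1-Z_k\le2\sum_{j\le k}x_j$ we obtain
$$
\sin^2\Theta_k(t)\le\frac{2}{1-\rho}\sum_{j=1}^{N-1}\rho^{\,j-k}
\sin^2\theta_j(t_0).
\eqno(25)
$$
A small seed thus remains small, however long the evolution lasts and whatever
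degeneracies occur on the way.

For the Cabibbo angle a simpler combination is available. For $k=2$, estimate
(24) with $\varepsilon<\gamma$ gives
$\dot x_2=c_2\dot L_2\ge-6\varepsilon D_1/c_1$. For $k=1$ it gives
$d\tan^2\Theta_1/dt\ge2(\gamma-\varepsilon)D_1/c_1$. Hence, at any order,
$$
\frac{d}{dt}\bigl(\sin^2\Theta_2+4\tan^2\Theta_1\bigr)\ge0
\qquad\text{if }\ \varepsilon\le\tfrac47\gamma .
\eqno(26)
$$

We check these conditions at two loops, using Eqs.~(6) and (7) of [13]. Let
$\kappa=1/16\pi^2$, let $g_1,g_2,g_3$ be the gauge couplings in $SU(5)$
normalization, and let the quartic term be
$\frac{\lambda}{2}(\phi^\dagger\phi)^2$. Put
$S={\rm Tr}\,(3A+3B+Y_eY_e^\dagger)$, where $Y_e$ is the lepton Yukawa matrix.
The equations have the form (3) with
$$
\begin{aligned}
\gamma&=\tfrac32+\kappa\bigl(16g_3^2-\tfrac74S\bigr),\\
\xi_A&=\kappa\bigl(-\tfrac12S-6\lambda+\tfrac{223}{80}g_1^2
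+\tfrac{135}{16}g_2^2\bigr),\\
\xi_B&=\kappa\bigl(-\tfrac12S-\tfrac{43}{80}g_1^2+\tfrac9{16}g_2^2\bigr).
\end{aligned}
$$
The coefficients $\eta_B$ and $\eta_A$ are obtained from $\xi_A$ and $\xi_B$ by
the changes $223\to187$ and $43\to79$. In each equation the four words of length
two have coefficients of moduli $\frac32\kappa$, $\kappa$, $\frac14\kappa$ and
$\frac{11}4\kappa$. Therefore
$$
\varepsilon\le2\kappa\bigl(44h+2S+12|\lambda|+\tfrac{133}{20}g_1^2
+18g_2^2\bigr).
\eqno(27)
$$

Between the top mass and the Planck mass, the running couplings computed in [14]
lie in the region
$$
h\le1,\quad S\le3.1,\quad|\lambda|\le0.3,\quad g_1^2\le0.4,\quad g_2^2\le0.45 .
$$
In this region $\varepsilon<0.82$ and $\gamma>1.46$, for any $g_3$, any mass
ratios and any $V$. So (8), (26), and (9) with $\rho=1/10$ all apply.

The measured values are $|V_{us}|\simeq0.225$, $|V_{cb}|\simeq0.042$ and
$m_s/m_d\simeq20$. The other ratios of consecutive masses of equal charge exceed
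40 [15]. By (10), $\sin^2\Theta_1>0.0016$ and $\sin^2\Theta_2>0.049$ at the weak
scale. Then (26) and (10) give
$$
1-|V_{ud}|^2+4\bigl(|V_{tb}|^{-2}-1\bigr)>0.055
\eqno(28)
$$
at every higher scale up to which the condition in (26) holds. At the weak scale
the left side is about $0.058$. In this measure, therefore, practically all of
the observed mixing must be present before the weak interactions begin to act.

\subsection{Fixed Points and the Limit of High Energies}

Some Yukawa couplings usually vanish at a fixed point, so we now admit singular
$Y_u,Y_d$. The proof of (8) involves only $i=k=1$ and needs only $\sigma_1>0$.
This condition is preserved by the evolution. Indeed, each product
$Y_d^\dagger wY_u$ contains the factor $Y_d^\dagger Y_u$. Hence the norm of the
derivative of $Y_d^\dagger Y_u$ is at most a locally bounded multiple of
$\sigma_1$.

{\it Let $\varepsilon<\gamma$ on an interval. Suppose that the pairs $(A,B)$ at
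its two ends coincide up to a common unitary rotation and separate positive
rescalings. Then $[A,B]=0$.}

Thus fixed points, self-similar solutions and cycles in this domain have neither
mixing nor a CKM phase. In [7] the absence of mixing was shown to persist, and
here it is shown to be necessary for such solutions.

To prove the statement, let $K$ be the projector on a common eigenvector of $A$
and $B$ at some $t$. By (3) and the Leibniz rule, $[K,A]$ and $[K,B]$ satisfy
homogeneous linear differential equations. They therefore vanish for all $t$,
and the span of all common eigenvectors does not depend on $t$.

Suppose that the orthogonal complement of this span is nonzero. The restrictions
of $A,B$ to it evolve by equations of the form (3), with no larger $h$ and
$\varepsilon$. They satisfy the same condition at the ends of the interval and
have no common eigenvector. For them $\sigma_1>0$, since otherwise $AB=BA=0$.
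Also $\Theta_1>0$, since otherwise $\hat a_1=\hat b_1$ would be a common
eigenvector by (15) and (13). By (8), $\Theta_1$ increases strictly. But it is
invariant under rotations and rescalings, which is a contradiction.

{\it Let $\Theta_1>0$ at some $t_0$, and let
$\gamma-\varepsilon\ge\gamma_0>0$ for all $t\ge t_0$. If $A$ and $B$ converge,
up to rotations, as $t\to\infty$, then the limits satisfy}
$$
A_*B_*=0,\qquad{\rm rank}\,A_*+{\rm rank}\,B_*\le N .
\eqno(29)
$$
{\it If the limits are not both zero, the element $V_{tb}=V_{11}$ between the
heaviest quarks tends to zero at least as a power of $\mu$.}

Indeed, (8) and (10) give
$$
|V_{11}(t)|\le\cos\Theta_1(t)\le\cot\Theta_1(t_0)\,
\exp\Bigl[-\gamma_0\int_{t_0}^t(u_1+d_1)\,dt'\Bigr].
\eqno(30)
$$
If $u_1+d_1$ has a positive limit, the right side decays exponentially in $t$.
Then $\sigma_1=\sqrt{u_1d_1}\cos\Theta_1\to0$, which gives (29). If
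$u_1+d_1\to0$, then (29) is trivial.

The one-loop trajectory constructed in [6] for an asymptotically safe extension
of the standard model has $V_{tb}\to0$ at high energies. Inequality (30) shows
that this behaviour is forced at every loop order, for any flavour-blind
extension that satisfies the above conditions and has a nonzero quark Yukawa
coupling at its fixed point.

\section{CONCLUSION}

The estimate of [2] suggested that the weak interactions are too feeble to
produce the observed quark mixing. We have proved that they act in the opposite
direction. For any number of families and any masses and mixing matrix, the
function (6) decreases toward low energies at every loop order, as long as
$(1+7\rho)\varepsilon<\gamma$. At one loop each angle (5) decreases separately,
and the rate (7) is optimal.

These results concern the running parameters of a theory with one Higgs doublet
above the weak scale. Finite threshold corrections are not included. The
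weak-coupling condition holds at every order for sufficiently small couplings,
but at the measured couplings we have checked it only through two loops. We do
not claim that individual elements of $V$ are monotonic, nor that the angles
$\Theta_k$ with $k\ge2$ are separately monotonic beyond one loop.

Inequalities (25) and (28) must be satisfied by any model that sets the Yukawa
matrices at a high scale and evolves according to (3), under the stated
conditions, below it. Relations (29) and (30) restrict its possible ultraviolet
fixed points.

\end{document}
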